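# The local Borg-Marchenko theorem from the Born series

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short real-variable proof of Simon's theorem that two potentials agree on $(0,a)$ if and only if their $m$-functions satisfy $m_1(-\kappa^2)-m_2(-\kappa^2)=\tilde O(e^{-2a\kappa})$. A geometric series shows that $2\kappa(m+\kappa)/(m-\kappa)$ is, up to an exponentially small error, the Laplace transform of an explicit function $B$. The difference $B(\alpha)-q(\alpha)$ is a sum of integrals of products of $q$ over $[0,\alpha]$, so $B$ determines $q$ by Gronwall's inequality. The proof uses no complex analysis, no transformation operators and no quoted asymptotics.

## 1. Introduction

Borg [4] and Marchenko [10] showed that a one-dimensional Schrödinger operator is determined by its $m$-function. Simon [12] found a local form of this result. Our purpose is to show that his theorem can be read off from the ordinary perturbation series.

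We work in the setting of [12]. Let $q$ be a real function on $(0,b)$, and consider

$$-u''+qu=-\kappa^2u. \tag{1.1}$$

When $b<\infty$, we take $q\in L^1(0,b)$ and impose

$$u'(b)+hu(b)=0 \tag{1.2}$$

with $h\in\mathbb R\cup\{\infty\}$, where $h=\infty$ means $u(b)=0$. When $b=\infty$, we take $q$ integrable on bounded intervals with

$$\beta\equiv\sup_{y>0}\int_y^{y+1}q_-(x)\,dx<\infty,\qquad q_-=\max(-q,0), \tag{1.3}$$

and impose $u\in L^2$. (Condition (1.5) of [12] has $q$ in place of $-q$. It is the negative part that must be controlled for $m$ to exist near $-\infty$; see [6, (1.4)].) The word "potential" refers to $q$, $b$ and $h$ together.

For large $\kappa>0$, these conditions single out a real solution $u\not\equiv0$ up to a constant factor, and the $m$-function is

$$m(-\kappa^2)=\frac{u'(0)}{u(0)}. \tag{1.4}$$

We write $f(\kappa)=\tilde O(e^{-2a\kappa})$ if $e^{2t\kappa}f(\kappa)\to0$ as $\kappa\to\infty$ for every $t<a$.

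THEOREM 1.1 (Simon [12, Theorem 1.2]). *Consider two potentials, and let $0<a<\min(b_1,b_2)$. Then $q_1=q_2$ a.e. on $(0,a)$ if and only if*

$$m_1(-\kappa^2)-m_2(-\kappa^2)=\tilde O(e^{-2a\kappa}). \tag{1.5}$$

Several proofs are known. Simon represents $m$ by the Laplace transform of a function $A$, localizes with path integral estimates, and proves uniqueness for a nonlinear evolution equation satisfied by $A$. Gesztesy and Simon [7] and Knudsen [8] use transformation operators. Langer [9] reduces the local theorem to the global one through Krein's transfer functions.

The shortest proof we know of is due to Bennewitz [3]. From the fundamental solutions of the two equations he forms an entire function of $z=-\kappa^2$, and he shows that it vanishes. His argument rests on growth bounds for the solutions in the whole complex plane, their high-energy asymptotics, the decay of the diagonal Green's function, and the theorems of Phragmén-Lindelöf and Liouville. It takes its hypothesis on a nonreal ray, so (1.5) calls for a further step.

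The proof below is simpler in that it needs none of these inputs and quotes nothing in their place. It consists of one explicit formula, which gives both directions of the theorem. In place of $m=m(-\kappa^2)$, we use

$$R(\kappa)=2\kappa\,\frac{m+\kappa}{m-\kappa}=2\kappa\Big(1-\frac{2\kappa}{\kappa-m}\Big). \tag{1.6}$$

This is $-2\kappa$ times the reflection coefficient of $q$, extended by zero to the left. For $x\in[0,\infty)^n$, let

$$\ell(x)=\tfrac12\big(x_1+|x_1-x_2|+\dots+|x_{n-1}-x_n|+x_n\big) \tag{1.7}$$

be half the length of the round trip $0\to x_1\to\dots\to x_n\to0$. The trip has to reach each $x_i$ and return, so

$$x_i\le\ell(x),\qquad i=1,\dots,n. \tag{1.8}$$

For $0<\alpha<b$, define

$$B(\alpha)=q(\alpha)+\sum_{n=2}^\infty(-1)^{n-1}\int_{\ell(x)<\alpha}\frac{(\alpha-\ell(x))^{n-2}}{(n-2)!}\,q(x_1)\cdots q(x_n)\,d^nx. \tag{1.9}$$

By (1.8), the $n$-th integral runs over a subset of $[0,\alpha]^n$. Hence, if $\int_0^\alpha|q|\le Q$, the series is bounded, even with absolute values inside the integrals, by

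$$\sum_{n=2}^\infty\frac{\alpha^{n-2}Q^n}{(n-2)!}=Q^2e^{Q\alpha}. \tag{1.10}$$

In particular, $B\in L^1(0,a)$ for $a<b$. We will prove the following two results.

THEOREM 1.2. *For $0<a<b$, as $\kappa\to\infty$,*

$$R(\kappa)=\int_0^aB(\alpha)e^{-2\alpha\kappa}\,d\alpha+O(\kappa e^{-2a\kappa}). \tag{1.11}$$

THEOREM 1.3. *For $0<a<\min(b_1,b_2)$, we have $B_1=B_2$ a.e. on $(0,a)$ if and only if $q_1=q_2$ a.e. on $(0,a)$.*

Much of the raw material is in [12, §2]. There Simon expands $m$ in powers of $q$ about the Dirichlet Green's function, writes each term as a Laplace transform, and uses (1.8). His estimate (2.8) is the analog of our (3.1), but he uses it to pass to limits in $q$, and he obtains uniqueness by another route.

We add three observations:

- An estimate of this kind already implies uniqueness.
- Expanding about the whole-line Green's function, which replaces $m$ by $R$, reduces the Laplace inversion to a single elementary integral.
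- The same expansion disposes of the part of the potential beyond $a$, given only the sign of $u(a)u'(a)$.

Other related work is noted in Section 4.

Section 2 contains the proof of Theorem 1.2, and Section 3 the proofs of Theorems 1.3 and 1.1. The one fact about Laplace transforms that we need is proved in the appendix. Section 4 collects consequences and is not needed for Theorem 1.1.

## 2. The representation of $R$

Fix $a\in(0,b)$. The only information we need about the potential to the right of $a$ is the following.

LEMMA 2.1. *For all large $\kappa$, $u(a)u'(a)\le0$.*

*Proof of Theorem 1.2 given Lemma 2.1.* Let $Q=\int_0^a|q|$, and take $\kappa>2Q$ large enough for the lemma to apply. On $C[0,a]$, define

$$(Kf)(x)=\frac1{2\kappa}\int_0^ae^{-\kappa|x-s|}q(s)f(s)\,ds,$$

so that $\|K\|\le\frac14$. For $y\in\{0,a\}$, let $e_y(x)=e^{-\kappa|x-y|}$. By the triangle inequality in the exponent, $|f|\le e_y$ implies $|Kf|\le\frac14e_y$. Therefore

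$$\varphi_y\equiv(1+K)^{-1}e_y=\sum_{n=0}^\infty(-K)^ne_y\qquad\text{satisfies}\qquad|\varphi_y-e_y|\le\tfrac13e_y. \tag{2.1}$$

The function $v=Ku$ satisfies $-v''+\kappa^2v=qu$, with $v'(0)=\kappa v(0)$ and $v'(a)=-\kappa v(a)$. So $u+v$ solves (1.1) with $q=0$, that is, $u+Ku=ce_0+de_a$ for some constants $c$ and $d$. Inverting $1+K$, and finding the constants from the boundary conditions on $v$, we get

$$u=c\varphi_0+d\varphi_a,\qquad c=\frac{\kappa u(0)-u'(0)}{2\kappa},\qquad d=\frac{\kappa u(a)+u'(a)}{2\kappa}. \tag{2.2}$$

Since $u(a)-d=(\kappa u(a)-u'(a))/2\kappa$, Lemma 2.1 gives the first inequality in

$$|d|\le|u(a)-d|=\big|c\varphi_0(a)+d(\varphi_a(a)-1)\big|\le\tfrac43|c|e^{-a\kappa}+\tfrac13|d|. \tag{2.3}$$

Thus $|d|\le2|c|e^{-a\kappa}$. In particular $c\ne0$, because $u\not\equiv0$. Also $|\varphi_a(0)|\le\frac43e^{-a\kappa}$ by (2.1), so

$$\frac{2\kappa}{\kappa-m}=\frac{u(0)}c=\varphi_0(0)+\frac dc\,\varphi_a(0)=\varphi_0(0)+O(e^{-2a\kappa}).$$

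Insert this in (1.6) and write out the series for $\varphi_0(0)$:

$$R(\kappa)=\sum_{n=1}^\infty(-1)^{n-1}\int_{[0,a]^n}\frac{e^{-2\kappa\ell(x)}}{(2\kappa)^{n-1}}\,q(x_1)\cdots q(x_n)\,d^nx+O(\kappa e^{-2a\kappa}). \tag{2.4}$$

The first term is $\int_0^aq(\alpha)e^{-2\alpha\kappa}\,d\alpha$. In the others, substitute

$$\frac{e^{-2\kappa\ell}}{(2\kappa)^{n-1}}=\int_\ell^\infty\frac{(\alpha-\ell)^{n-2}}{(n-2)!}\,e^{-2\alpha\kappa}\,d\alpha.$$

Fubini's theorem applies by (1.10), and it gives

$$R(\kappa)=\int_0^\infty\tilde B(\alpha)e^{-2\alpha\kappa}\,d\alpha+O(\kappa e^{-2a\kappa}), \tag{2.5}$$

where $\tilde B$ is the function (1.9) for $\tilde q=q\chi_{(0,a)}$ on $(0,\infty)$. On $(0,a)$ we have $\tilde B=B$, by (1.8). On $(a,\infty)$ we have $|\tilde B(\alpha)|\le Q^2e^{Q\alpha}$, so that range contributes $O(e^{-2a\kappa})$. This proves (1.11). □

*Proof of Lemma 2.1.* Let $I=[s,t]$ have length $|I|\ge1/\kappa$, and put $M=\max_Iu^2$. Then

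$$M\le\frac1{|I|}\int_Iu^2+\int_I2|uu'|\le\frac2\kappa\int_I(u'^2+\kappa^2u^2).$$

Since $(uu')'=u'^2+\kappa^2u^2+qu^2$, it follows that

$$(uu')(t)-(uu')(s)\ge\Big(\frac\kappa2-\int_Iq_-\Big)M. \tag{2.6}$$

If $b<\infty$, take $I=[a,b]$. By (1.2), $(uu')(b)$ is zero when $h=\infty$ and is at most $|h|M$ otherwise. So (2.6) gives $(uu')(a)\le0$ for large $\kappa$.

If $b=\infty$, take $\kappa\ge\max(1,4\beta)$. The right side of (2.6) is then nonnegative whenever $1\le|I|\le2$. Cutting $[a,t]$ into such intervals, we find $(uu')(t)\ge(uu')(a)$ for all $t\ge a+1$. If $(uu')(a)$ were positive, $u^2$ would tend to infinity, contrary to $u\in L^2$. □

## 3. Uniqueness

*Proof of Theorem 1.3.* Let $Q=\max_j\int_0^a|q_j|$ and $P(\alpha)=\int_0^\alpha|q_1-q_2|$. Changing one factor at a time, we have for $\alpha\le a$

$$\int_{[0,\alpha]^n}\big|q_1(x_1)\cdots q_1(x_n)-q_2(x_1)\cdots q_2(x_n)\big|\,d^nx\le nQ^{n-1}P(\alpha).$$

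So by (1.8) and (1.9),

$$\big|(B_1-B_2)(\alpha)-(q_1-q_2)(\alpha)\big|\le CP(\alpha),\qquad C=\sum_{n=2}^\infty\frac{nQ^{n-1}a^{n-2}}{(n-2)!}<\infty. \tag{3.1}$$

If $q_1=q_2$ a.e. on $(0,a)$, this gives $B_1=B_2$ a.e. there. If $B_1=B_2$ a.e. on $(0,a)$, it gives $P'\le CP$ a.e. Then $e^{-C\alpha}P(\alpha)$ is nonnegative, nonincreasing and zero at $0$, so $P(a)=0$. □

*Proof of Theorem 1.1.* By (1.11), $R_j$ is bounded for large $\kappa$, so $2\kappa/(\kappa-m_j)\to1$ by (1.6). Hence

$$R_1-R_2=\frac{2\kappa}{\kappa-m_1}\cdot\frac{2\kappa}{\kappa-m_2}\,(m_2-m_1)=(1+o(1))(m_2-m_1).$$

By Theorem 1.2, (1.5) is therefore equivalent to

$$\int_0^a(B_1-B_2)(\alpha)e^{-2\alpha\kappa}\,d\alpha=\tilde O(e^{-2a\kappa}).$$

By Lemma A.1, this holds exactly when $B_1=B_2$ a.e. on $(0,a)$. Theorem 1.3 completes the proof. □

## 4. Complements

1. Lemma A.1 uses only integer $\kappa$. So $q_1=q_2$ a.e. on $(0,a)$ as soon as (1.5) holds along the positive integers.

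2. In general, (3.1) gives $P'\le|B_1-B_2|+CP$, and so
$$\|q_1-q_2\|_{L^1(0,a)}\le e^{Ca}\|B_1-B_2\|_{L^1(0,a)}.$$
Stability of the corresponding map $A\mapsto q$, and the link between $A$ and the Born approximation, are studied in [5].

3. The global theorem follows, including the equality of the endpoints and boundary conditions. Suppose $m_1=m_2$ and $b_1\le b_2$. Then $q_1=q_2$ a.e. on $(0,b_1)$. If $b_1<\infty$, then $u_2$ is a multiple of $u_1$ on $[0,b_1]$, so it satisfies the $h_1$ condition at $b_1$ for all large $\kappa$.

   If $b_2>b_1$, then (2.6) gives $(u_2u_2')(b_1)\le-(\kappa/2-O(1))M$, where $M>0$ and $M\ge u_2(b_1)^2$. (Use $I=[b_1,b_2]$ if $b_2<\infty$. Otherwise use $I=[b_1,b_1+1]$ and Lemma 2.1 at $b_1+1$.) For large $\kappa$ this contradicts the $h_1$ condition. So $b_1=b_2$, and then $h_1=h_2$.

4. Simon's function $A$ can be obtained from $B$. In the notation of (2.5), let $D(\alpha)=\int_0^\alpha\tilde B$ and
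$$A=\tilde B+\tilde B*D+\tilde B*D*D+\cdots,$$
where $*$ is convolution on $(0,\infty)$. By (1.10), $|D(\alpha)|\le Qe^{Q\alpha}$. Hence $\sum_{k\ge1}|D^{*k}(\alpha)|\le Qe^{2Q\alpha}$ and $|A-\tilde q|(\alpha)\le2Q^2e^{2Q\alpha}$. Since $-\kappa-m=R/(1-R/2\kappa)$, formula (2.5) yields
$$m(-\kappa^2)=-\kappa-\int_0^aA(\alpha)e^{-2\alpha\kappa}\,d\alpha+O(\kappa e^{-2a\kappa}).$$
By construction, $q$ on $(0,a)$ determines $A$ on $(0,a)$, and Theorem 1.1 gives the converse. This recovers Theorem 1.5 of [12] and the representation in its Theorem 1.4, with a weaker bound on $A-q$. We do not reprove the evolution equation for $A$ or the analysis of its singularities at $\alpha=b$.

5. The papers [3], [6] and [7] also allow potentials that violate (1.3), with $\kappa\to\infty$ along a ray $\arg\kappa=-\theta\in(-\pi/2,0)$. Our argument covers this case with two changes, all exponential bounds now being in terms of $\operatorname{Re}\kappa$.

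   First, Lemma 2.1 is replaced by the Herglotz property $\operatorname{Im}\big(u'(a)\overline{u(a)}\big)\ge0$; see [6, (3.2)]. It gives $|u(a)-d|\ge\frac12|u(a)|\sin\theta$, and so $|d|\le(1+2/\sin\theta)|u(a)-d|$. The extra constant does no harm in (2.3), because the $\frac13$ in (2.1) can be replaced by $O(|\kappa|^{-1})$.

   Second, Lemma A.1 is replaced by its version for rays [9, Lemma 3.1]: if $f\in L^1(0,a)$, $t\le a$ and $\int_0^af(\alpha)e^{-2\alpha\kappa}\,d\alpha=O(e^{-2t\operatorname{Re}\kappa})$ along the ray, then $f=0$ a.e. on $(0,t)$. The proof of that version does use the Phragmén-Lindelöf principle.

6. Some of the ideas used here have precedents outside [12]. The proof in [7] also ends with a Volterra argument for $q_1-q_2$, which it reaches through products of Jost solutions and their transformation kernels. Reduction to nonlinear Volterra equations is a classical method in inverse problems for the wave equation [11], and $A$ is essentially the response function of that equation [2]. The principle that crude information at $x=a$ fixes $m$ up to an exponentially small error underlies Atkinson's method [1], [6, §3].

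## Appendix: A lemma on Laplace transforms

The following is essentially Lemma A.2.1 of [12], where it is proved by analytic continuation. We use instead a classical real-variable device of Phragmén, familiar from the elementary proof of Titchmarsh's convolution theorem [13, Chapter VI].

LEMMA A.1. *Let $f\in L^1(0,a)$ and $F(\kappa)=\int_0^af(\alpha)e^{-2\alpha\kappa}\,d\alpha$. If $F(\kappa)=\tilde O(e^{-2a\kappa})$ as $\kappa\to\infty$ through the integers, then $f=0$ a.e.*

*Proof.* Fix $t\in(0,a)$. For each positive integer $N$, the exponential series, which converges uniformly for $\alpha\in[0,a]$, gives

$$\int_0^af(\alpha)\Big[1-\exp\big(-e^{2N(t-\alpha)}\big)\Big]d\alpha=\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k!}\,e^{2tkN}F(kN).$$

Let $N\to\infty$. The right side is bounded in absolute value by $(e-1)\sup_{j\ge N}e^{2tj}|F(j)|$, which tends to $0$. The bracket lies in $[0,1]$, and it tends to $1$ for $\alpha<t$ and to $0$ for $\alpha>t$. By dominated convergence, $\int_0^tf=0$. Since $t$ is arbitrary, $f=0$ a.e. □
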